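\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Dig}{\operatorname{Dig}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title[Pseudo-monodromy and loops in the horseshoe locus]{Pseudo-monodromy, binary digits and loops in the H\'enon horseshoe locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two parameter rays land at the root of a hyperbolic component of the Mandelbrot set, and each carries a coding of the Julia set. We show that the discontinuity between these codings can be read from the binary digits of the difference of the two angles. This turns an inclusion of Ishii and Richards into an equality. Their conjecture on return times, however, turns out to be false. We then leave the degenerate case. For every non-empty word $v$ we construct infinitely many loops in the horseshoe locus of the complex H\'enon family whose monodromies are compound marker automorphisms with head $v$, of exactly the form predicted by Lipa. It follows that the H\'enon shift locus has a fundamental group which is not finitely generated.
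\end{abstract}

\maketitle

\section{Introduction}

A loop in the shift locus of polynomials of degree $d$ permutes the points of a Cantor Julia set, and so defines an automorphism of the one-sided $d$-shift. Blanchard, Devaney and Keen~\cite{BDK} proved that every automorphism arises in this way. For the complex H\'enon family the same construction gives automorphisms of the two-sided $2$-shift, and far less is known. Hubbard conjectured that these, together with the shift, generate the whole automorphism group (see~\cite{BS, C}). Lipa's \emph{monodromy action conjecture}~\cite{Li} predicts the monodromy of an individual loop from the kneading sequences of the components \emph{conspicuous} to a hyperbolic component $H$ of the Mandelbrot set $\mathfrak{M}$. Arai~\cite{Ar} determined the monodromies of four loops by rigorous computation. Up to exchanging the symbols, his four markers are still the only non-trivial single markers listed as realised in the recent paper of Cuezva~\cite{C}.

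Ishii and Richards~\cite{IR} studied the degenerate case of zero Jacobian, in which the loop is forced through the root of $H$. Their work extends that of Atela~\cite{At1, At2}; narrow components were treated by Baik and Baik~\cite{BB}. The main theorem of~\cite{IR} says that, outside a countable dense set, every angle between the two angles of $H$ has an itinerary beginning with the kneading sequence of a conspicuous component, possibly with an ambiguous last letter. The converse is left open there. It would follow from a conjecture on return times~\cite[Remark 5.8]{IR}.

The first aim of this paper is to settle the degenerate case. Theorem~\ref{thm:digit} decides, for every angle, whether it lies between the two angles of $H$. One finds the first place at which its itinerary departs from a fixed periodic sequence, and looks up the corresponding binary digit of the width of the wake. From this we obtain the equality and the exact exceptional set, which has at most two points (Theorem~\ref{thm:equal}). We also disprove the conjecture on return times and give its correct form (Theorem~\ref{thm:return}).

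The second aim is to produce genuine loops with non-zero Jacobian. Theorem~\ref{thm:henon} realises Lipa's automorphisms for heads of every length and for infinitely many real components near $c=-2$, without computer assistance. Consequently neither the monodromy group nor the fundamental group of the shift locus is finitely generated (Corollary~\ref{cor:fg}). We do not prove Lipa's conjecture in general; Appendix~\ref{sec:Henon} explains what remains.

Sections~\ref{sec:monodromy} and~\ref{sec:kneading} fix notation and recall the results of~\cite{IR}. Our results are stated in Section~\ref{sec:main}, and proved in Section~\ref{sec:proof} (one variable) and Section~\ref{sec:loops} (two variables). Appendix~\ref{sec:examples} contains examples, including the counterexample.

\medskip
\noindent\textit{Note.}
Locating angles by their itineraries with respect to a diameter is a classical method~\cite{BK, Ke}. Lemma~\ref{lmm:parameter} is known~\cite{LS}, and the inclusion $\Ess(H)\subset\Con(H)$ below is in substance Proposition 5.7 of~\cite{IR}; we reprove both. Non-realisable kneading sequences, such as the one in Example 2, were studied by Kauko~\cite{Ka}. Computing a monodromy by continuing a partition along the loop is the method of~\cite{BS, Ar}.

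\section{Pseudo-monodromy}\label{sec:monodromy}

We mostly keep the notation of~\cite{IR}. Let $\T=\mathbb{R}/\mathbb{Z}$. Both the doubling map on $\T$ and the shift on sequences are denoted by $\sigma$. The letters of a one-sided sequence are numbered from $1$, and $\overline{A}=B$, $\overline{B}=A$.

For $0<\alpha<1$, let $I^+_\alpha(\theta)\in\{A,B\}^{\mathbb{N}}$ be the sequence whose $n$-th letter is $B$ exactly when $\sigma^{n-1}(\theta)\in[\frac{\alpha}{2},\frac{\alpha+1}{2})$. Define $I^-_\alpha(\theta)$ in the same way with the semicircle $(\frac{\alpha}{2},\frac{\alpha+1}{2}]$. For $c$ on the parameter ray of angle $\alpha$, these sequences code the landing points of the unbranched dynamical rays of $z^2+c$~\cite{At2}.

Throughout, $H$ is a hyperbolic component of $\mathfrak{M}$ of period $N\ge2$, and $0<\theta^-<\theta^+<1$ are the angles of the two parameter rays landing at its root. We write $\theta^\pm_H$ when the component must be specified. Put
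\[\Pi_1(H)=[\theta^-,\theta^+],\qquad \Pi_0(H)=\sigma^{-1}(\Pi_1(H)).\]
The complement of $\Pi_0(H)$ consists of the open arcs $\T_A=(\frac{\theta^++1}{2},\frac{\theta^-}{2})$ and $\T_B=(\frac{\theta^+}{2},\frac{\theta^-+1}{2})$. Let $I_H(\theta)\in\{A,B,\star\}^{\mathbb{N}}$ be the itinerary of $\theta$ with respect to $\T_A$, $\T_B$ and $\T_\star=\Pi_0(H)$. For a word $w$, let $\T_w$ be the set of $\theta$ such that $I_H(\theta)$ begins with $w$.

The \emph{pseudo-monodromy} of $H$ is the passage between the two codings
\[I_H^+=I^+_{\theta^-}\qquad\text{and}\qquad I^-_H=I^-_{\theta^+}.\]
The following facts are immediate and will be used without comment. If the $n$-th letter of $I_H(\theta)$ is $A$ or $B$, then it is also the $n$-th letter of $I^\pm_\alpha(\theta)$ for all $\alpha\in\Pi_1(H)$. It is $\star$ exactly when $\sigma^n(\theta)\in\Pi_1(H)$, and then $I_H^+(\theta)$ and $I_H^-(\theta)$ have opposite $n$-th letters.

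Finally, $\Xi(H)$ denotes the set of angles whose orbits meet $\{\theta^-,\theta^+\}$.

\section{Conspicuousness}\label{sec:kneading}

We use the following standard facts. For (F1)--(F4) see~\cite{DH} and~\cite[\S\S1, 2, 6]{M}; (F5) is Lavaurs' lemma~\cite{La}.
\begin{itemize}
\item[(F1)] Every non-zero angle of exact period $n$ is one of the two angles of exactly one component, and that component has period $n$. The intervals $\Pi_1(\cdot)$ are nested or disjoint.
\item[(F2)] The orbits of $\theta^\pm$ avoid $(\theta^-,\theta^+)$. For $c$ in the wake of $H$, the dynamical rays of angles $\theta^\pm$ land at a common point.
\item[(F3)] The angles $\theta^\pm$ lie on the same cycle if $H$ is a satellite component, and on different cycles if $H$ is primitive.
\item[(F4)] Let $\theta<\theta'$ have exact period $N$. Suppose that the closed chords joining $\sigma^j(\theta)$ to $\sigma^j(\theta')$, $0\le j<N$, are pairwise disjoint, and that $[\theta,\theta']$ is the shortest arc cut off by any of them. Then $[\theta,\theta']=\Pi_1(H)$ for some $H$.
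\item[(F5)] If two distinct components of the same period have nested intervals, then some component of lower period has its interval nested between them.
\end{itemize}

The sequences $I^+_H(\theta^-)$ and $I^-_H(\theta^+)$ coincide and have period $N$. Their first $N$ letters form the \emph{kneading sequence} $K(H)=k_1\cdots k_N$, and $\widehat K(H)=k_1\cdots k_{N-1}$.

\begin{dfn}[Lipa~\cite{Li}]
A component $H'$ is \emph{conspicuous} to $H$, written $H'\triangleright H$, if either $H'=H$, or $\Pi_1(H')\subset\Pi_1(H)$, $\per(H')<N$, and no $H''$ with $\Pi_1(H')\subset\Pi_1(H'')\subset\Pi_1(H)$ has period less than $\per(H')$. We write $\Con(H)$ for the set of periods of the components conspicuous to $H$.
\end{dfn}

The main theorem of~\cite{IR} is the inclusion
\begin{equation}\label{eq:IR}
\Pi_1(H)\setminus\Xi(H)\ \subset\ Z(H):=\bigcup_{H'\triangleright H}\left(\T_{K(H')}\cup\T_{\widehat K(H')\,\star}\right).
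\end{equation}
In its proof the elements of $\Con(H)\setminus\{N\}$ are called \emph{return times}, and compact sets $R_n$ are defined by $R_1=\Pi_1(H)$ and
\[R_{n+1}=\begin{cases}\sigma(R_n\cap\overline{\T_{k_n}})&\text{if $n$ is a return time},\\ \sigma(R_n)&\text{otherwise.}\end{cases}\]
It is shown there that if $n<N$ and $R_n\supset\Pi_0(H)$, then $n$ is a return time. The converse is the conjecture mentioned in the introduction.

\section{Statement of results}\label{sec:main}

Let $\nu=\nu_1\nu_2\cdots$ be the periodic repetition of the word $k_1\cdots k_{N-1}\overline{k_N}$, and put
\[M_n=\nu_1\cdots\nu_{n-1}\overline{\nu_n}\qquad(n\geq1).\]
Thus $M_N=K(H)$, and every sequence other than $\nu$ begins with exactly one $M_n$. Write the width of the wake in binary:
\[\theta^+-\theta^-=\sum_{n\ge1}e_n2^{-n},\qquad e_n\in\{0,1\}.\]
The digits $e_n$ have period $N$. We call $M_n$ a \emph{marker word} if $e_n=1$, and denote by $P_H$ the set of sequences which begin with a marker word.

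\begin{thm}\label{thm:digit}
For every $\theta\in\T$,
\[\theta\in[\theta^-,\theta^+)\iff I^+_H(\theta)\in P_H,\qquad\quad \theta\in(\theta^-,\theta^+]\iff I^-_H(\theta)\in P_H.\]
\end{thm}

Define $\Phi_H:\{A,B\}^{\mathbb{N}}\to\{A,B\}^{\mathbb{N}}$ by changing $s_n$ into $\overline{s_n}$ exactly when $s_{n+1}s_{n+2}\cdots\in P_H$. The next statement sharpens~\cite[Corollary 4.2]{IR}. It needs only finite markers, and every occurrence of a marker produces a change.

\begin{cor}\label{cor:rule}
On the whole of $\T$ we have $I^+_{\theta^+}=\Phi_H\circ I^+_{\theta^-}$ and $I^-_{\theta^-}=\Phi_H\circ I^-_{\theta^+}$. In particular, $\Phi_H$ interchanges $I^+_H(\theta)$ and $I^-_H(\theta)$ for $\theta\notin\Xi(H)$.
\end{cor}

\begin{proof}
The $n$-th letters of $I^+_{\theta^-}(\theta)$ and $I^+_{\theta^+}(\theta)$ differ exactly when $\sigma^n(\theta)\in[\theta^-,\theta^+)$, so the first identity follows from Theorem~\ref{thm:digit}. The second is obtained likewise. Outside $\Xi(H)$ we have $I^+_{\theta^\pm}=I^-_{\theta^\pm}$.
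\end{proof}

Let $\Dig(H)=\{n\le N: e_n=1\}$. We call $n\in\Dig(H)$ \emph{essential} if no proper suffix of $M_n$ is a marker word, and write $\Ess(H)$ for the set of essential $n$.

\begin{thm}\label{thm:equal}
\begin{enumerate}
\item[(i)] If $H$ is primitive, then $Z(H)=[\theta^-,\theta^+]$. If $H$ is a satellite, then $Z(H)=(\theta^-,\theta^+)$.
\item[(ii)] $\Ess(H)\subset\Con(H)\subset\Dig(H)$, and $K(H')=M_{\per(H')}$ for $H'\triangleright H$.
\item[(iii)] The term of $H'$ in the union \eqref{eq:IR} is non-empty if and only if $\per(H')$ is essential.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:return}
For $1\le n<N$ we have $R_n\supset\Pi_0(H)$ if and only if $n\in\Ess(H)$. There is a component of period $18$ for which $15$ is a return time but is not essential. Hence the conjecture of~\cite[Remark 5.8]{IR} is false.
\end{thm}

We turn to the H\'enon family $f_{c,b}(x,y)=(x^2+c-by,\,x)$ with $b\ne0$. The map $f_{c,b}$ is a \emph{hyperbolic horseshoe} if its Julia set is hyperbolic and the dynamics on it is conjugate to the shift on $\{A,B\}^{\mathbb{Z}}$. This holds when $|c|>2(1+|b|)^2$, and then the Julia set is the set of all points with bounded orbit~\cite{O, IS}. The \emph{shift locus} $\mathcal{S}_{\C}$ is the component of the set of hyperbolic horseshoes which contains these parameters. On the connected set
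\[\mathcal{S}_0=\{(c,b): b\neq0,\ |c|>2(1+|b|)^2,\ \re c<0\}\]
the standard conjugacy is the itinerary with respect to $\{\re x>0\}$, labelled $A$, and $\{\re x<0\}$, labelled $B$. Continuing this coding along a loop $\gamma$ in $\mathcal{S}_{\C}$ based in $\mathcal{S}_0$ gives an automorphism $\rho(\gamma)$ of the two-sided shift, the \emph{monodromy} of $\gamma$.

For words $v,w_1,\dots,w_L$, the \emph{compound marker} $\{v\ast w_1,\dots,v\ast w_L\}$ is the self-map of $\{A,B\}^{\mathbb{Z}}$ which simultaneously changes every letter that is immediately preceded by $v$ and immediately followed by some $w_j$.

For a positive odd integer $p$ and large $N$, let $H_{N,p}$ be the real component of period $N$ with angles
\[\theta^\pm=\frac12\pm\frac{p}{2(2^N-1)}\]
(see Lemma~\ref{lmm:words}). The last letter of $\widehat K(H_{N,p})$ is $A$ if $p\equiv\pm1$ and $B$ if $p\equiv\pm3\pmod 8$. The hypothesis of the next theorem thus says that $v$ and $\widehat K(H_{N,p})$ end in different letters.

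\begin{thm}\label{thm:henon}
Let $v$ be a non-empty word over $\{A,B\}$ and let $p$ be a positive integer, with $p\equiv\pm1\pmod8$ if $v$ ends in $B$, and $p\equiv\pm3\pmod8$ if $v$ ends in $A$. For every sufficiently large $N$ there are $b\ne0$ and a loop $\gamma$ in $\mathcal{S}_{\C}\cap(\C\times\{b\})$, based in $\mathcal{S}_0$, such that $\rho(\gamma)$ is the compound marker
\[\{\,v\ast K(H') : H'\triangleright H_{N,p}\,\}.\]
These loops shrink to $(c,b)=(-2,0)$ as $N\to\infty$.
\end{thm}

\begin{cor}\label{cor:fg}
The monodromy group $\rho(\pi_1(\mathcal{S}_{\C}))$ has an infinite-dimensional vector space over $\mathbb{Z}/2$ as a quotient. In particular, neither it nor $\pi_1(\mathcal{S}_{\C})$ is finitely generated.
\end{cor}

\begin{proof}
For $p=1$ we have $\Dig(H_{N,1})=\{N\}$ and $K(H_{N,1})=BA^{N-1}$. Hence the marker $\phi_N=B\ast BA^{N-1}$ is a monodromy for all large $N$. A sequence containing $BABA^{N-1}$ or $BBBA^{N-1}$ cannot have period less than $N+2$. In period $N+2$ exactly two orbits contain one of these words, and $\phi_N$ exchanges them.

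Let $\operatorname{sgn}_q(\phi)\in\mathbb{Z}/2$ be the parity of the permutation which an automorphism $\phi$ induces on the orbits of exact period $q$. These are the sign homomorphisms of Boyle and Krieger~\cite{BoK}. We have shown that $\operatorname{sgn}_q(\phi_N)=0$ for $q<N+2$ and $\operatorname{sgn}_{N+2}(\phi_N)=1$. So the images of the $\phi_N$ under $(\operatorname{sgn}_q)_{q\ge1}$ are linearly independent.
\end{proof}

\section{Proofs of Theorems \ref{thm:digit}, \ref{thm:equal} and \ref{thm:return}}\label{sec:proof}

Write $\theta^\pm_n=\sigma^{n-1}(\theta^\pm)$ and $\lambda=\theta^+-\theta^-$. The reflection $\theta\mapsto-\theta$ exchanges the codings $I^+$ and $I^-$, and preserves widths and kneading sequences. It therefore suffices to prove one of each pair of symmetric statements.

\begin{lmm}\label{lmm:side}
Both $\theta^-_n$ and $\theta^+_n$ lie in $\overline{\T_{\nu_n}}$. In particular, $I^+_\alpha(\theta^\pm)=\nu$ for $\theta^-<\alpha\le\theta^+$.
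\end{lmm}

\begin{proof}
By (F2), each of the two angles lies in $\overline{\T_A}$ or $\overline{\T_B}$. Take $c$ on a parameter ray of angle $\alpha\in(\theta^-,\theta^+)$. The dynamical rays of angles $\theta_n^\pm$ land together, so they are not separated by the two rays of angles $\frac\alpha2$ and $\frac{\alpha+1}2$ which meet at the critical point. Hence both angles lie in the same closed arc.

On $\overline{\T_A}\cup\overline{\T_B}$, the label given by $I^+_H$ is the label of the arc, except at the two preimages of $\theta^-$, where it is the opposite one. Since $\theta^-_n$ is such a preimage exactly when $N$ divides $n$, the arc is $\overline{\T_{\nu_n}}$.
\end{proof}

The next lemma is the key step. It holds for every diameter $\alpha\in\Pi_1(H)$, and this is what links the dynamical plane to the parameter plane.

\begin{lmm}\label{lmm:key}
Let $\alpha\in\Pi_1(H)$ and $\theta\in\T$.
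\begin{enumerate}
\item[(i)] If $I^+_\alpha(\theta)$ begins with $M_n$, then $\theta\in[\theta^-,\theta^+)$ if and only if $e_n=1$.
\item[(ii)] If $I^+_\alpha(\theta)$ begins with $\nu_1\cdots\nu_N$, then $\theta\in[\theta^-,\theta^+)$ if and only if $\sigma^N(\theta)\in[\theta^-,\theta^+)$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $J_n=[\theta^-_n,\theta^+_n)$ be the positively oriented arc. Its length is the fractional part of $2^{n-1}\lambda$, which is greater than $1/2$ if $e_n=1$ and less than $1/2$ if $e_n=0$. Let $C_n$ be the half-open semicircle which $I^+_\alpha$ labels $\nu_n$. By Lemma~\ref{lmm:side} both endpoints of $J_n$ lie in $\overline{C_n}$.

If $e_n=0$, then $J_n\subset C_n$ and $\sigma(J_n)=J_{n+1}$. If $e_n=1$, then $\T\setminus J_n\subset C_n$ and $\sigma(\T\setminus J_n)=\T\setminus J_{n+1}$. Since $\sigma:C_n\to\T$ is a bijection, in both cases
\begin{align*}
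&\text{for }\omega\in C_n: && \omega\in J_n\iff\sigma(\omega)\in J_{n+1},\\
&\text{for }\omega\notin C_n: && \omega\in J_n\iff e_n=1.
\end{align*}
Apply this along the orbit of $\theta$, and note that $J_{N+1}=J_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digit}]
By Lemma~\ref{lmm:key} (i), it remains to show that no $\theta\in[\theta^-,\theta^+)$ has $I^+_H(\theta)=\nu$.

Put $U_j=[\theta^+_j-2^{j-1-N}\lambda,\ \theta^+_j)$ for $1\le j\le N+1$. Then $\sigma$ maps $U_j$ bijectively onto $U_{j+1}$, and $U_{N+1}=[\theta^-,\theta^+)$. By (F2), $\theta^-$ is not an interior point of any $U_{j+1}$. So each $U_j$ with $j\le N$ lies in a single semicircle of $I^+_H$. Its right endpoint lies in $\overline{\T_{\nu_j}}$, and this arc is contained in the closure of the semicircle labelled $\nu_j$ without containing its left endpoint. Hence $U_j$ lies in that semicircle.

The map $\sigma^N$ is injective on the set of angles whose $I^+_H$-itinerary begins with $\nu_1\cdots\nu_N$. We have just seen that this set contains $U_1$. Suppose now that $\theta\in[\theta^-,\theta^+)$ and $I^+_H(\theta)=\nu$. By Lemma~\ref{lmm:key} (ii), all $\sigma^{jN}(\theta)$ lie in $[\theta^-,\theta^+)$, and by injectivity they all lie in $U_1$. This is impossible, because on $U_1$ the map $\sigma^N$ multiplies the positive distance to $\theta^+$ by $2^N$.
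\end{proof}

Write $\kappa(\alpha)=I^+_\alpha(\alpha)$. The $j$-th letter of $\kappa(\alpha)$ is $B$ exactly when $\lfloor(2^j-1)\alpha\rfloor$ is even. As $\alpha$ increases, this letter therefore changes precisely at the fixed points of $\sigma^j$.

\begin{lmm}\label{lmm:parameter}
Let $n<N$. Then $n\in\Con(H)$ if and only if $\kappa(\alpha)$ begins with $M_n$ for some $\alpha\in[\theta^-,\theta^+)$. If $H'\triangleright H$ has period $n$, then $K(H')=M_n$.
\end{lmm}

\begin{proof}
For $\alpha\in[\theta^-,\theta^+)$, let $\mathcal{F}$ be the family of components $H'\ne H$ with $\Pi_1(H')\subset\Pi_1(H)$ and $\theta^-_{H'}\le\alpha<\theta^+_{H'}$. The $j$-th letters of $\kappa(\alpha)$ and $\kappa(\theta^-)$ differ exactly when $(\theta^-,\alpha]$ contains an odd number of fixed points of $\sigma^j$. By (F1), this happens exactly when an odd number of members of $\mathcal{F}$ have period dividing $j$.

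If $\mathcal{F}$ is empty, the two sequences agree. Otherwise $\mathcal{F}$ is nested, and by (F5) it has a unique member of least period $m$. The two sequences then first differ at position $m$, and if $m<N$ this member is conspicuous to $H$. Conversely, if $H'\triangleright H$ has period $n<N$, then $\alpha=\theta^-_{H'}$ gives $m=n$. Since $\kappa(\theta^-)$ and $\nu$ share their first $N-1$ letters, the lemma follows.
\end{proof}

For $n\le N$, let $Z_n=\T_{M_n}\cup\T_{\nu_1\cdots\nu_{n-1}\star}$. This is the set of $\theta$ for which $I_H(\theta)$ first differs from $\nu$ at position $n$. If $\theta\in Z_n$, then at least one of $I^\pm_H(\theta)$ begins with $M_n$.

\begin{lmm}\label{lmm:Zn}
\begin{enumerate}
\item[(i)] If $n\in\Dig(H)$, then $Z_n\subset\Pi_1(H)$, and $Z_n$ is empty unless $n$ is essential.
\item[(ii)] Every $\theta\in(\theta^-,\theta^+)$ lies in $Z_n$ for an essential $n$.
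\end{enumerate}
\end{lmm}

\begin{proof}
(i) The inclusion follows from Theorem~\ref{thm:digit}. Suppose that $\theta\in Z_n$ and that deleting the first $j$ letters of $M_n$ leaves a marker word, where $0<j<n$. Then $\sigma^j(\theta)\in\Pi_1(H)$ by Theorem~\ref{thm:digit}. So the $j$-th letter of $I_H(\theta)$ is $\star$, a contradiction.

(ii) If $I_H(\theta)$ began with $\nu_1\cdots\nu_N$, then Lemma~\ref{lmm:key} (ii) would give $\sigma^N(\theta)\in\Pi_1(H)$, and the $N$-th letter would be $\star$. Hence $\theta\in Z_n$ for some $n\le N$. Both $I^\pm_H(\theta)$ lie in $P_H$ and one of them begins with $M_n$, so $e_n=1$. Now apply (i).
\end{proof}

\begin{lmm}\label{lmm:essential}
If $n$ is essential, then $\sigma^{n-1}(\T_{\nu_1\cdots\nu_{n-1}\star})$ contains the interior of $\Pi_0(H)$, and $n\in\Con(H)$.
\end{lmm}

\begin{proof}
Let $\omega$ be an interior point of $\Pi_0(H)$. Let $\theta$ be the unique angle such that $\sigma^{n-1}(\theta)=\omega$ and $I^+_H(\theta)$ begins with $\nu_1\cdots\nu_{n-1}$. We claim that $\sigma^j(\theta)\notin\Pi_1(H)$ for $0<j<n$.

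Suppose not, and take the largest such $j$. Since $\sigma^n(\theta)\in(\theta^-,\theta^+)$, (F2) shows that $\sigma^j(\theta)\neq\theta^\pm$. So both sequences $I^\pm_H(\sigma^j(\theta))$ lie in $P_H$. By the maximality of $j$ they begin, in some order, with
\[\nu_{j+1}\cdots\nu_{n-1}\nu_n\qquad\text{and}\qquad\nu_{j+1}\cdots\nu_{n-1}\overline{\nu_n}.\]
One of these two words is not a prefix of $\nu$, and therefore begins with a marker word. That marker word is either a proper suffix of $M_n$ or a prefix of $\sigma^j(\nu)$. The first is excluded because $n$ is essential. In the second case, $\sigma^j(\nu)=I^+_{\theta^+}(\sigma^j(\theta^-))$ by Lemma~\ref{lmm:side}, so Lemma~\ref{lmm:key} gives $\sigma^j(\theta^-)\in[\theta^-,\theta^+)$. This contradicts (F2), as $0<j<N$. The claim follows, and with it the first assertion.

For the second assertion we may assume $n<N$. The inverse branches of $\sigma$ used to define $\theta$ are continuous away from $\theta^-$. So, by the claim, as $\omega$ runs over one open arc of $\Pi_0(H)$ the angle $\theta$ runs over an open arc $U\subset Z_n\subset\Pi_1(H)$, which $\sigma^n$ maps affinely onto $(\theta^-,\theta^+)$. Thus $\overline U$ contains a fixed point of $\sigma^n$. Since $n<N$, this point is not $\theta^\pm$, so it lies in $U$. For $\alpha\in U$ the sequence $\kappa(\alpha)$ begins with $\nu_1\cdots\nu_{n-1}$, and its $n$-th letter changes at the fixed point. Hence some $\kappa(\alpha)$ begins with $M_n$, and Lemma~\ref{lmm:parameter} applies.
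\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Let $H'\triangleright H$ have period $n$. Then $K(H')=M_n$, by Lemma~\ref{lmm:parameter} if $n<N$ and by definition if $n=N$. Lemma~\ref{lmm:key} (i) with $\alpha=\theta=\theta^-_{H'}$ gives $e_n=1$. Together with Lemma~\ref{lmm:essential} this proves (ii). The term of $H'$ in \eqref{eq:IR} is $Z_n$, so (iii) and the inclusions $(\theta^-,\theta^+)\subset Z(H)\subset\Pi_1(H)$ follow from Lemmas~\ref{lmm:Zn} and~\ref{lmm:essential}.

It remains to consider the endpoints. If $H$ is primitive, then $\sigma^j(\theta^\pm)\notin\Pi_1(H)$ for $0<j<N$ by (F2) and (F3). Hence $\theta^\pm\in\T_{\widehat K(H)\star}$.

If $H$ is a satellite, then $\sigma^j(\theta^-)=\theta^+$ for some $0<j<N$, so the $j$-th letter of $I_H(\theta^-)$ is $\star$. Suppose that $\theta^-\in Z_n$ with $n\in\Con(H)$. Then $n\le j<N$, and one of $I^\pm_H(\theta^-)$ begins with the marker word $M_n$. But $I^+_H(\theta^-)$ begins with $M_N$, and $I^-_H(\theta^-)\notin P_H$ by Theorem~\ref{thm:digit}. So $\theta^-\notin Z(H)$, and symmetrically $\theta^+\notin Z(H)$.
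\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:return}]
Put $V_n=\sigma^{n-1}(\Pi_1(H)\cap\T_{\nu_1\cdots\nu_{n-1}})$, so that $V_1=R_1$ and $V_{n+1}=\sigma(V_n\cap\T_{\nu_n})$. If $n<N$ is not a return time, then it is not essential, and by Lemma~\ref{lmm:Zn} (ii) the set $V_n\setminus\T_{\nu_n}$ has at most two points. By induction, $V_n\subset R_n$ and $R_n\setminus V_n$ is finite for all $n\le N$.

If $n$ is essential, then $V_n$ contains the interior of $\Pi_0(H)$ by Lemmas~\ref{lmm:Zn} and~\ref{lmm:essential}, and so the closed set $R_n$ contains $\Pi_0(H)$. Conversely, if $R_n\supset\Pi_0(H)$, then $Z_n$ meets $(\theta^-,\theta^+)$, and $n$ is essential by Lemma~\ref{lmm:Zn} (ii). The component of period $18$ is Example 3 of Appendix~\ref{sec:examples}.
\end{proof}

\section{Proof of Theorem \ref{thm:henon}}\label{sec:loops}

Near $(c,b)=(-2,0)$ all bounded orbits are nearly real, and there is one critical value for each possible past of an orbit. We choose $b$ so that all but one of these critical values lie off the real direction. This opens gaps in the Julia set, and we carry the remaining critical value, the one with past $v$, through one of them. In this section we identify $A$ with the sign $+$ and $B$ with the sign $-$.

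\subsection{Words}
Put $X_1(\tau)=-2\cos\tau$ and $X_j(\tau)=2\cos(2^{j-1}\tau)$ for $j\ge2$. This is an orbit of $x^2-2$. The zeros of $X_1,\dots,X_m$ in $[0,\pi]$ are the points $q\pi/2^m$ with $0<q<2^m$, and each is a zero of exactly one $X_j$. On the interval $(q\pi/2^m,(q+1)\pi/2^m)$ the signs of $X_1,\dots,X_m$ form a word $w$, and we write $\iota(w)=q$. Every word of length $m$ occurs exactly once. Extending a word does not decrease $\iota$.

\begin{lmm}\label{lmm:words}
Let the odd number $p$ have $L$ binary digits, and let $N>2L$. Then $H_{N,p}$ exists. A word $w$ of length $N$ satisfies $\iota(w)<p$ if and only if it begins with $K(H')$ for some $H'\triangleright H_{N,p}$.
\end{lmm}

\begin{proof}
The chords in (F4) are symmetric about the real axis, so any two are disjoint or equal. The shorter arc of the $j$-th chord has length $\operatorname{dist}(2^j\lambda,\mathbb{Z})$, where $\lambda=p/(2^N-1)$. In the binary expansion of $\lambda$, the only runs of $N-L$ equal digits are the runs of zeros which begin each period. So this length exceeds $\lambda$ for $0<j<N$, and (F4) applies.

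For $\theta=\frac12+\frac{\tau}{2\pi}$, the sequence $I^+_{1/2}(\theta)$ records the signs of the $X_j(\tau)$ when these are non-zero. The angle $\theta^+$ corresponds to $\tau=\pi\lambda\in(p\pi/2^N,(p+1)\pi/2^N)$, so $\iota(\nu_1\cdots\nu_N)=p$ by Lemma~\ref{lmm:side}. Lemma~\ref{lmm:key} with $\alpha=1/2$ now shows that $\iota(w)<p$ if and only if $w$ begins with $M_n$ for some $n\in\Dig(H_{N,p})$.

Every such $n$ exceeds $N-L$, and $M_n$ begins with $BA^{N-L-1}$. A marker word which is a proper suffix of $M_n$ would have to start at one of the positions $2,\dots,L$, where the letter is $A$. This is impossible, so every such $n$ is essential. Theorem~\ref{thm:equal} (ii) finishes the proof.
\end{proof}

In particular, the last letter of $\widehat K(H_{N,p})$ is the sign of $X_{N-1}(p\pi/2^N)=2\cos(p\pi/4)$, as stated in Section~\ref{sec:main}.

\subsection{Continuation of a partition}
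Fix $b$ with $0<|b|<1$. Let $\mathcal{K}_c$ be the set of points with bounded orbit under $f_{c,b}$, let $J_c\subset\mathcal{K}_c$ be the Julia set, and let $J_c^*\subset J_c$ be the closure of the set of saddles. The set $\{(c,P):P\in\mathcal{K}_c\}$ is closed, and $\mathcal{K}_c$ is locally uniformly bounded. We use three known results.
\begin{itemize}
\item[(H1)] The map $f_{c,b}^n$ has $2^n$ fixed points, counted with multiplicity~\cite{FM}.
\item[(H2)] Consider a connected holomorphic family of dissipative H\'enon maps in which no periodic point changes type. If one member is hyperbolic on $J^*$, then all are (Berger--Dujardin~\cite[Theorem C]{BD}).
\item[(H3)] If a H\'enon map is hyperbolic on $J^*$, then $J=J^*$ (Dujardin~\cite{Du}).
\end{itemize}

\begin{lmm}\label{lmm:continue}
Let $\Gamma\subset\C$ be a compact arc and let
\[\chi:\{(c,P):c\in\Gamma,\ P\in\mathcal{K}_c\}\longrightarrow\{A,B\}\]
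be continuous. Let $h_c:\mathcal{K}_c\to\{A,B\}^{\mathbb{Z}}$ be the corresponding itinerary map. Suppose that for some $c_0\in\Gamma$ we have $(c_0,b)\in\mathcal{S}_0$ and $h_{c_0}$ is the standard coding. Then $\Gamma\times\{b\}\subset\mathcal{S}_{\C}$, and $h_c|_{J_c}$ is the continuation of the standard coding along $\Gamma$.
\end{lmm}

\begin{proof}
By compactness, $\chi$ extends continuously over a connected open neighbourhood $U$ of $\Gamma$. The number of fixed points of $f^n_{c,b}$ with a given itinerary, counted with multiplicity, is locally constant on $U$. By (H1) it equals $1$ at $c_0$ for every itinerary of period $n$, hence it equals $1$ everywhere. Thus all periodic points move holomorphically over $U$, and none has a root of unity as an eigenvalue.

Suppose that a point of period $n$ has an eigenvalue of modulus $1$ at some parameter. The other eigenvalue has modulus $|b|^n<1$, so the first is locally a holomorphic function of $c$. It omits the roots of unity, so it is constant by the open mapping theorem. The trace is then constant on $U$, which contradicts hyperbolicity at $c_0$. Therefore all periodic points remain saddles, and by (H2) and (H3) the set $J_c$ is hyperbolic for all $c\in U$.

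By structural stability, for $c'$ near $c$ there are conjugacies $\psi_{c'}:J_c\to J_{c'}$ which depend continuously on $c'$, with $\psi_c=\mathrm{id}$. The continuity of $\chi$ gives $h_{c'}\circ\psi_{c'}=h_c$. Since $U$ is connected, the lemma follows.
\end{proof}

\subsection{Critical values}
Write $v=v_\ell\cdots v_1$. We regard a point $(x_0,x_{-1})\in\mathcal{K}_c$ as a bounded sequence $(x_j)_{j\in\mathbb{Z}}$ with
\begin{equation}\label{eq:orbit}
x_{j+1}=x_j^2+c-bx_{j-1}.
\end{equation}
Let $(c,b)$ be near $(-2,0)$. The supremum $R$ of the $|x_j|$ satisfies $R^2\le(1+|b|)R+|c|$, so $R<3$.

There are holomorphic functions $S_\pm(y)$ on $\{|y|<4\}$, depending holomorphically on $(c,b)$ and equal to $\pm2$ at $(-2,0)$, such that
\begin{equation}\label{eq:stable}
S_\pm(y)^2+c-by=S_+(S_\pm(y)).
\end{equation}
Their graphs $x=S_\pm(y)$ are the local stable manifold of the fixed point near $(2,2)$ and its other preimage. They are given by the implicit function theorem in the space of bounded holomorphic functions. Indeed, the linearised equation for $S_+$ has the invertible operator $g\mapsto4g-g(2)$, and that for $S_-$ has the operator $g\mapsto-4g$.

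Next, regard the equations \eqref{eq:orbit} for $j=-1,\dots,-\ell$ as a system for $x_{-1},\dots,x_{-\ell}$, with $x_0$ and $x_{-\ell-1}$ given. For $(c,b)=(-2,0)$ and $x_0=0$ it has $2^\ell$ solutions, one for each word $u=u_\ell\cdots u_1$. They are real and simple, and $x_{-j}$ has sign $u_j$. Fix $\eta>0$ so small that, for $(c,b)$ near $(-2,0)$, $|x_0|<3\eta$ and $|x_{-\ell-1}|<3$, these solutions continue holomorphically, satisfy $|\re x_{-j}|>2\eta$, and account for all solutions with $|x_{-j}|<3$. A bounded orbit with $|x_0|\le2\eta$ thus determines a word $u$, which we call its \emph{past}.

Let $Y_u(x_0)$ be the value of $x_{-1}$ for the past $u$ and $x_{-\ell-1}=0$, and put
\[g_u(x)=x^2+c-bY_u(x)-S_-(x).\]
This function is close to $x^2$. So it has a unique critical point $\xi_u$ near $0$, with critical value $t_u$, and $g_u=z_u^2+t_u$ on $\{|x|\le2\eta\}$ for a holomorphic function $z_u$ close to the identity.

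For $b=0$ we have $t_u=c+\frac12(1+\sqrt{1-4c})$, which vanishes at $c=-2$ with derivative $2/3$. We may therefore use $t=t_v$ as a parameter in place of $c$, and
\[c=-2+\tfrac32t+O(|b|+|t|^2),\qquad t_u=t+O(|b|).\]
Fix $C>0$ so large that, for all small $b\neq0$, the parameter $t=-C|b|$ lies in $\mathcal{S}_0$ and satisfies $\re t_u\le-2|b|$ for every $u$. Now define $T$, $\eps$ and $b$ by
\[T=\Big(\frac{p\pi}{2^N}\Big)^2=\eps^{\ell+1/4},\qquad b=\eps\, e^{\pi\ii/(\ell+1)}.\]
Let $\Delta$ be the square $\{|\re t|\le T,\ |\im t|\le T\}$, and let $\Omega=[-C\eps,-T]\cup\Delta$.

From now on $t\in\Omega$, so that $c=-2+O(\eps)$, and $N$ is large. The symbols $O$ and $o$ refer to $N\to\infty$, uniformly in $t\in\Omega$ and in the bounded orbit. The letter $\delta$ denotes positive constants depending only on $v$ and $p$. To a bounded orbit we attach the numbers $D$ and $\tau$ given by
\[D=x_1-S_-(x_0)=2-2\cos\tau,\qquad 0\le\re\tau\le\pi.\]

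\begin{lmm}\label{lmm:real}
\begin{enumerate}
\item[(i)] $\im x_j=O(\eps^{1/2})$ for all $j$, and $\im\tau=o(1)$.
\item[(ii)] If $1\le m\le2N$ and $2^m|\tau|\le(2p+4)\pi$, then $x_j=X_j(\tau)+O(\eps^{2/3})$ for $1\le j\le m$, and $\im(2^m\tau)=O(\eps^{1/3})$.
\item[(iii)] $D=|D|(1+o(1))+O(\eps^{\ell+1})$.
\end{enumerate}
\end{lmm}

\begin{proof}
(i) The Lipschitz function $G(x)=|x-2|+|x+2|-4$ satisfies $G(2\cos\phi)=4(\cosh(\im\phi)-1)$, and hence $G(x^2-2)\ge4G(x)$. Since $x_{j+1}=x_j^2-2+O(\eps)$, we get $4\sup_jG(x_j)\le\sup_jG(x_j)+O(\eps)$. Thus
\begin{equation}\label{eq:G}
G(x_j)=O(\eps).
\end{equation}
This gives (i), because $x_1=-2\cos\tau+O(\eps)$.

(ii) On $\{|y|\le3\}$ we have $S_\pm=\pm2+O(\eps)$ and $S_\pm'=O(\eps)$. Put $d_1=-D$ and $d_j=x_j-S_+(x_{j-1})$ for $j\ge2$. Subtracting \eqref{eq:stable} at $y=x_{j-1}$ from \eqref{eq:orbit} gives
\[d_{j+1}=d_j\,(4+d_j+O(\eps))\qquad(j\ge1).\]
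The numbers $d_j^0=2\cos(2^{j-1}\tau)-2$ satisfy the same recursion without the error term. Moreover $d_1^0=d_1$, and $d_j^0=O(4^{j-m})$ for $j\le m$. Let $a_j=4^{m-j}|d_j-d^0_j|$. As long as $a_j\le1$, we have
\[a_{j+1}\le(1+O(4^{j-m}))\,a_j+O(\eps).\]
Since $a_1=0$, it follows that $a_j=O(m\eps)$ for $j\le m$. As $m=O(\log(1/\eps))$, this is $O(\eps^{2/3})$, which proves the first estimate. With \eqref{eq:G} it gives $G(X_m(\tau))=O(\eps^{2/3})$, and hence the second.

(iii) We may assume that $|D|\ge\eps^{\ell+1}$. Then the largest $m$ with $2^m|\tau|\le(2p+4)\pi$ lies between $1$ and $2N$, and $2^m|\tau|>\pi$. By (ii), $\arg\tau=o(1)$. So $D=4\sin^2(\tau/2)$ has argument $o(1)$.
\end{proof}

\begin{lmm}\label{lmm:passage}
Consider a bounded orbit with $|x_0|\le2\eta$ and past $u$, and put $z=z_u(x_0)$. Then $z=x_0+O(\eps)$ and
\begin{equation}\label{eq:z}
z^2=D-t_u+O(\eps^{\ell+1}).
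\end{equation}
If $u\ne v$ and $r$ is the least index with $u_r\ne v_r$, then $|\re z|\ge\delta\eps^{r/2}$.
\end{lmm}

\begin{proof}
Since $g_u(x)=x^2+O(\eps)$ on $\{|x|<3\eta\}$, we have $\xi_u=O(\eps)$ and $z=x_0+O(\eps)$.

Consider two solutions $(x_{-j})$ and $(x'_{-j})$ of the system defining the past, with the same $x_0$ and with the same signs for $j<r$, where $1\le r\le\ell+1$. Their differences $y_j=x_{-j}-x'_{-j}$ satisfy $y_0=0$ and $(x_{-j}+x'_{-j})y_j=y_{j-1}+by_{j+1}$. By induction on $j$,
\begin{equation}\label{eq:diff}
y_1=b^{r-1}y_r\prod_{j<r}\big(x_{-j}+x'_{-j}+O(\eps)\big)^{-1}.
\end{equation}
With $r=\ell+1$ this gives $x_{-1}=Y_u(x_0)+O(\eps^\ell)$. Hence $D=g_u(x_0)+O(\eps^{\ell+1})$, which is \eqref{eq:z}.

Now let $u\ne v$, with $r$ as in the statement. By \eqref{eq:diff}, $g_u-g_v=-b(Y_u-Y_v)=O(\eps^r)$ on $\{|x|<3\eta\}$, so $\xi_u-\xi_v=O(\eps^r)$. At $x_0=\xi_u$ the solutions are within $o(1)$ of the real ones for $(c,b,x_0)=(-2,0,0)$. So \eqref{eq:diff} gives
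\[t_u-t=(g_u-g_v)(\xi_u)+O(\eps^{2r})=-a\,b^r+o(\eps^r)\]
for a non-zero real constant $a$ depending only on $u$ and $v$.

On $\Omega$ we have $-t=|t|+O(T)$, and $T=o(\eps^r)$. Put $\mu=|D|+|t|$. Then \eqref{eq:z} and Lemma~\ref{lmm:real} (iii) give
\[z^2=\mu+a\,b^r+o(\mu+\eps^r).\]
The argument of $b^r$ is $r\pi/(\ell+1)$, which lies strictly between $0$ and $\pi$. Therefore the distance from $z^2$ to $(-\infty,0]$ is at least $\delta(\mu+\eps^r)$, while $|z|^2=O(\mu+\eps^r)$. That distance is at most $|z^2+(\im z)^2|\le2|z||\re z|$, and the bound on $\re z$ follows.
\end{proof}

\subsection{The gap}
The next lemma is the only place where the hypothesis on $p$ is used. Call a sequence $(s_j)$ of letters \emph{adapted} to a bounded orbit if $s_j$ is the sign of $\re x_j$ for all $j$, except possibly when $|x_j|\le\eps^{1/3}$ and $\re x_{j-1}$ has sign $v_1$. Such sequences exist by Lemmas~\ref{lmm:real} (i) and~\ref{lmm:passage}.

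\begin{lmm}\label{lmm:gap}
Every bounded orbit satisfies $|\re D-T|\ge\delta\eps^{1/2}T$. If $(s_j)$ is adapted to the orbit, then $\re D<T$ if and only if $\iota(s_1\cdots s_N)<p$.
\end{lmm}

\begin{proof}
Let $m\le N$ be largest with $2^m|\tau|\le(2p+4)\pi$, and put $\omega=2^m\tau/\pi$. By Lemma~\ref{lmm:real} (ii), $\im\omega=O(\eps^{1/3})$ and $x_j=X_j(\re\tau)+o(1)$ for $j\le m$. So $s_j$ is the sign of $X_j(\re\tau)$ unless this number is $o(1)$. Since $\omega$ is bounded, that can happen for only one $j$, and only if $\re\tau$ is within $o(2^{-m})$ of a zero of $X_j$. Hence
\begin{equation}\label{eq:iota}
\iota(s_1\cdots s_m)-o(1)\le\re\omega\le\iota(s_1\cdots s_m)+1+o(1).
\end{equation}

Suppose that $m<N$. Then $|\omega|>p+2$, so $\iota(s_1\cdots s_N)\ge\iota(s_1\cdots s_m)\ge p$. Also $|\tau|>2\sqrt T$, so $\re D\ge2T$ by Lemma~\ref{lmm:real} (iii). Both assertions hold in this case.

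Suppose that $m=N$. Then $D/T=(\omega/p)^2+O(T)$, and so
\begin{equation}\label{eq:DT}
\re D/T=(\re\omega/p)^2+O(\eps^{2/3}).
\end{equation}
If $|\re\omega-p|\ge\eta/4$, both assertions follow from \eqref{eq:iota} and \eqref{eq:DT}.

If $|\re\omega-p|<\eta/4$, then $x_N=2\cos(\pi\omega/2)+O(\eps^{2/3})$ has modulus less than $2\eta$. Moreover $\re x_{N-1}$ has the sign of $\cos(p\pi/4)$, which by hypothesis is opposite to $v_1$. Lemma~\ref{lmm:passage} with $r=1$, applied at time $N$, gives $|\re x_N|\ge\delta\eps^{1/2}$, and $s_N$ is the sign of $\re x_N$. Now
\[\re x_N=2\cos(\tfrac\pi2\re\omega)+O(\eps^{2/3}).\]
Therefore $|\re\omega-p|\ge\delta\eps^{1/2}$, and $s_N$ is the sign of $X_N(\re\tau)$. The other $X_j(\re\tau)$ are bounded away from $0$, so $\iota(s_1\cdots s_N)=\lfloor\re\omega\rfloor$. Both assertions again follow from \eqref{eq:DT}.
\end{proof}

\subsection{The loop}
\begin{proof}[Proof of Theorem \ref{thm:henon}]
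Let $\Gamma^+$ be the path which runs from $t=-C\eps$ along the real axis to $-T$, and then along the upper half of $\partial\Delta$ to $T$. Let $\Gamma^-$ be its mirror image. The loop $\gamma$ goes out along $\Gamma^+$ and returns along $\Gamma^-$.

For $t\in\Gamma^\pm$ and a bounded orbit, define $\chi^\pm$ to be the sign of
\[\begin{cases}
\re x_0&\text{if }|x_0|\ge\eta,\\
\re z_u(x_0)&\text{if $|x_0|\le2\eta$ and the past is $u\ne v$},\\
\re\big(e^{\pm\pi\ii/4}z_v(x_0)\big)&\text{if $|x_0|\le2\eta$ and the past is $v$}.
\end{cases}\]
Since $z_u(x_0)=\re x_0+O(\eps^{1/2})$, all applicable expressions have the sign of $\re x_0$ when $|x_0|>\eps^{1/3}$. So the definitions agree on their overlap.

We check that the expressions never vanish. For the second this is Lemma~\ref{lmm:passage}. For the third, on $\Gamma^+$, we must show that $z^2=D-t+O(\eps^{\ell+1})$ does not lie on the half-line $\ii\,[0,\infty)$. There are three cases.
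\begin{itemize}
\item If $\re t\le-T$, then $\re z^2>0$ by Lemma~\ref{lmm:real} (iii).
\item If $\im t=T$ and $\re z^2=0$, then $D=O(T)$ and $\im D=o(T)$ by the same lemma. So $\im z^2<0$.
\item If $\re t=T$, then $\re z^2$ is non-zero and has the sign of $\re D-T$. This follows from Lemma~\ref{lmm:gap}, because $\eps^{1/2}T=\eps^{\ell+3/4}$ dominates the error $O(\eps^{\ell+1})$.
\end{itemize}
On $\Gamma^-$ the half-line $-\ii\,[0,\infty)$ is avoided in the same way. Hence $\chi^\pm$ is continuous over $\Gamma^\pm$. Its itineraries $h^\pm_t$ are adapted to the orbit, by the previous paragraph and Lemma~\ref{lmm:passage} with $r=1$.

At $t=-C\eps$, the choice of $C$ and \eqref{eq:z} give $\re z^2\ge\eps$ for every past. Thus $|\re z|\ge\eps^{1/2}$ and $|\re z|>|\im z|$, and both $\chi^\pm$ equal the sign of $\re x_0$. By Lemma~\ref{lmm:continue}, $\gamma$ lies in $\mathcal{S}_{\C}$, and $h^+_T$ and $h^-_T$ are the continuations of the standard coding along $\Gamma^+$ and $\Gamma^-$.

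It remains to compare the two codings at $t=T$. We have
\[\re(e^{\pi\ii/4}z)\,\re(e^{-\pi\ii/4}z)=\tfrac12\re z^2.\]
So $\chi^+\ne\chi^-$ exactly when $|x_0|\le2\eta$, the past is $v$, and $\re D<T$. The last condition implies the first, since it gives $D=O(T)$ and hence $x_0^2=O(\eps)$. Let $s$ be either of the two itineraries. By Lemma~\ref{lmm:gap}, $\chi^+\ne\chi^-$ exactly when
\[s_{-\ell}\cdots s_{-1}=v\qquad\text{and}\qquad\iota(s_1\cdots s_N)<p.\]
The same holds at every time along the orbit. By Lemma~\ref{lmm:words}, the compound marker $\{v\ast K(H'):H'\triangleright H_{N,p}\}$ therefore carries $h^+_T$ to $h^-_T$ and $h^-_T$ to $h^+_T$. It is thus an involution, and it equals $\rho(\gamma)$.
\end{proof}

\appendix

\section{Examples}\label{sec:examples}

\noindent\textit{Example 1.}
The component with angles $13/31$ and $18/31$ has $K(H)=BABBA$ and width $5/31=0.\overline{00101}$. So $\Ess(H)=\Con(H)=\Dig(H)=\{3,5\}$. The marker words are $(BABBB)^jBAA$ and $(BABBB)^jBABBA$ for $j\ge0$.

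\medskip
\noindent\textit{Example 2.}
The component with angles $54/127$ and $73/127$ has $K(H)=BABBABB$ and width $19/127=0.\overline{0010011}$. So $\Dig(H)=\{3,6,7\}$. Every angle of period $6$ in $\Pi_1(H)$ lies in the interval $[3/7,4/7]$ of the Airplane, so $6\notin\Con(H)$. Thus the inclusion $\Con(H)\subset\Dig(H)$ can be strict. The marker word $M_6=BABBAA$ is the well-known non-realisable kneading sequence.

\medskip
\noindent\textit{Example 3.}
Let $\theta^-=91737/262143$ and $\theta^+=103830/262143$, where $262143=2^{18}-1$. The numerators of $(\theta^-_n,\theta^+_n)$ for $n=1,\dots,18$, read row by row, are
\[\begin{array}{lll}
(91737,103830)&(183474,207660)&(104805,153177)\\
(209610,44211)&(157077,88422)&(52011,176844)\\
(104022,91545)&(208044,183090)&(153945,104037)\\
(45747,208074)&(91494,154005)&(182988,45867)\\
(103833,91734)&(207666,183468)&(153189,104793)\\
(44235,209586)&(88470,157029)&(176940,51915).
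\end{array}\]
These chords are disjoint and the first is the shortest. By (F4) they define a component $H$ of period $18$. The letter $k_n$ is $B$ when the numerator of $\theta^-_n$ lies in $[45868.5,\,176940)$, so
\[K(H)=BABABB\,BABABA\,BABABA.\]
The width is $12093/262143=0.\overline{000010111100111101}$, and hence
\[\Dig(H)=\{5,7,8,9,10,13,14,15,16,18\}.\]
The word $M_{15}=BABABB\,BABABA\,BAA$ ends with the marker word $M_5=BABAA$. So $15$ is not essential.

On the other hand, $\alpha=11563/32767$ lies in $(\theta^-,\theta^+)$. Its orbit has the numerators
\begin{gather*}
11563,\ 23126,\ 13485,\ 26970,\ 21173,\ 9579,\ 19158,\ 5549,\\
11098,\ 22196,\ 11625,\ 23250,\ 13733,\ 27466,\ 22165.
\end{gather*}
The letter $B$ corresponds to $[5781.5,\,22165)$, so $\kappa(\alpha)$ begins with $M_{15}$. By Lemma~\ref{lmm:parameter}, $15$ is a return time for $H$. This completes the proof of Theorem~\ref{thm:return}. The conspicuous component of period $15$ contributes an empty term to \eqref{eq:IR}, which is why the equality survives the failure of the conjecture.

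\section{The monodromy action conjecture}\label{sec:Henon}

Lipa's conjecture, in the form given in~\cite{C}, states that a loop winding around the $v$-\emph{herd} of the wake of $H$ has monodromy $\{v\ast K(H'):H'\triangleright H\}$. Herds are pieces of the non-horseshoe locus seen in computer pictures, and they have no accepted rigorous definition~\cite{IR}.

The loops of Theorem~\ref{thm:henon} have exactly the predicted monodromy, and they surround a herd in the following precise sense. By Lemma~\ref{lmm:passage}, for parameters in the square $\Delta$ no bounded orbit with a past $u\neq v$ meets the critical point $\xi_u$. An orbit with past $v$ can meet $\xi_v$ only if $D=t+O(\eps^{\ell+1})$. By Lemmas~\ref{lmm:gap} and~\ref{lmm:words}, its adapted itineraries then continue with the kneading sequence of a component conspicuous to $H_{N,p}$.

Our construction is confined to real components close to $c=-2$, and to the case where $v$ and $\widehat K(H)$ end in different letters. We have not made the lower bound on $N$ explicit. For other components, and for arbitrary loops, the conjecture remains open.

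Finally, Ishii and Richards suggest that a loop surrounding all herds of $H$, should one exist, would have the two-sided version of the pseudo-monodromy as its monodromy. By Corollary~\ref{cor:rule}, this is the map which changes $s_n$ exactly when $s_{n+1}s_{n+2}\cdots\in P_H$. That map is never continuous. Indeed, the sequences beginning with $(\nu_1\cdots\nu_N)^jK(H)$ lie in $P_H$ and converge to $\nu\notin P_H$ as $j\to\infty$. So no loop in $\mathcal{S}_{\C}$ has this monodromy.

\end{document}
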